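# Sharp Bounds on Valuations in English Auctions: Two Bids Are Tractable, Three Are Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the incomplete model of English auctions of Haile and Tamer (2003), the identified set for the valuation distribution is described by uncountably many inequalities, but it has not been known how to obtain sharp pointwise bounds from them. I show that the answer depends on how many bids are used. With the two highest bids and any number of bidders, the sharp upper bound is the limit of a monotone iteration and can be approximated in polynomial time. It can be smaller than the Haile–Tamer bound by an arbitrarily large factor. Among the compatible distributions that pass through a given point, one lies below all the others. This yields the exact worst-case gain from raising a reserve price. With three or more bids and a positive bid increment, approximating either sharp bound within a fixed constant is NP-hard, even if the model is known to be correctly specified. Testing the model is also NP-hard.

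## 1 Introduction

The model of Haile and Tamer (2003, hereafter HT) is a standard tool for learning about demand from English auctions and one of the best-known applications of partial identification. It assumes independent private values and two rules of behavior: no one bids more than her value, and no one lets a rival win at a price she is willing to beat. HT bound the valuation distribution $F$ at each point $v$ and leave open whether their bounds are sharp. Chesher and Rosen (2017a) show that the model has further implications, and they describe its identified set by an uncountable family of inequalities. That description says when a candidate $F$ is compatible with the data. It does not say how large or small $F(v)$ can be, which requires optimizing over an infinite-dimensional set that need not be convex.

This paper solves that optimization problem for data on the two highest bids and proves that it is intractable beyond them. The first result holds for any number of bidders and any distribution of bids, so it covers the full model when there are two bidders. I characterize the identified set for $F(v)$ and give a polynomial-time algorithm for it. The HT lower bound is sharp in this case. The upper bound generally is not, because the second behavioral rule, which HT use only for the lower bound, also limits how large $F(v)$ can be.

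The approach imposes the second rule at one threshold at a time, allowing a different explanation of the data at each threshold. This relaxation is monotone and can be solved by iteration. The main step is to show that it loses nothing: at the extremal solution, the separate explanations can be merged into one.

The second result shows that no efficient method can extend this solution to a third bid unless P = NP. With three bids the identified set can encode the solutions of any Boolean formula, and the sharp bounds move by a fixed amount according to whether the formula is satisfiable.

### 1.1 Related Literature

The closest work is HT and Chesher and Rosen (2015, 2017a); see Molinari (2020) for a survey. Chesher and Rosen (2017b) add unobserved heterogeneity, and Kim, Kim, and Pal (2026) treat sequential auctions. These papers express sharpness through the inequalities of Artstein (1983). To my knowledge, none gives a method for finding the sharp nonparametric bounds or a result on the complexity of doing so. Athey and Haile (2002) study point identification when bids reveal values, and Aradillas-López, Gandhi, and Quint (2013) derive bounds under correlated values.

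The paper also contributes to work on computation in incomplete models. Galichon and Henry (2011) use transport and network flow methods to check a given parameter value, and I use the same kind of check as a subroutine. Luo, Ponomarev, and Wang (2025) remove redundant inequalities, and Li and Henry (2026) obtain tractable outer regions from auxiliary models. The difficulty studied here is the search over $F$, which remains even when each candidate is easy to check. My proofs use classical results on matchings, stated in Appendix A, and monotone iteration in the manner of Tarski (1955).

### 1.2 Outline of Paper

Section 2 introduces the model and an example. Section 3 gives the sharp bounds from two bids. Section 4 treats three or more bids. Section 5 applies the results to reserve prices, and Section 6 concludes. The Appendix contains auxiliary results and all proofs.

## 2 Setup and Motivation

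### 2.1 Notation

There are $N\ge2$ bidders whose values are independent draws from a distribution $F$ on $[0,\bar v]$. Write $V_1\ge\dots\ge V_N$ for the ordered values and $B_1\ge\dots\ge B_N$ for the ordered final bids, which also lie in $[0,\bar v]$. The minimum bid increment is $\Delta\ge0$, and $D:=\min\{B_1+\Delta,\bar v\}$.

**Assumption 1** (No Overbidding). $V_k\ge B_k$ for each $k$.

**Assumption 2** (No Forgone Win). $V_2\le D$.

The HT rules for individual bidders imply these inequalities. Conversely, if the inequalities hold, then giving the $k$th highest bid to the bidder with the $k$th highest value satisfies the rules.

A *coupling* for $F$ is a joint distribution of the bids, with their observed marginal, and $N$ independent draws from $F$. When the $m\ge2$ highest bids are used, the identified set $\mathcal I_m$ consists of all $F$ that have a coupling in which, almost surely, $V_k\ge B_k$ for $k\le m$ and $V_2\le D$. Thus $\mathcal I_N\subseteq\dots\subseteq\mathcal I_2$. Let $\mathcal I_m^\eta$ be the larger set obtained by allowing these conditions to fail on an event of probability $\eta$.

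Let $\phi_k$ be the increasing function with $\mathbb P(V_k\le v)=\phi_k(F(v))$, and write $\phi(q):=\phi_2(q)=Nq^{N-1}-(N-1)q^N$. The HT bounds are
$$
\underline F(v):=\phi^{-1}\big(\mathbb P(D\le v)\big),\qquad F^{\rm HT}(v):=\min_k\phi_k^{-1}\big(\mathbb P(B_k\le v)\big).
$$

### 2.2 Motivation: An Example with Jump Bids

Let $N=2$, $\bar v=2$, and $\Delta<1$. Both bids are zero with probability $9/25$. Otherwise $(B_1,B_2)=(2,1)$. For $v\in[1,2)$, the HT bounds are $[1/5,\,3/5]$.

Now suppose both values fell in $(\Delta,2)$. The first bid vector would violate Assumption 2 and the second would violate Assumption 1. Since values are independent, $F$ puts no mass on this interval. Moreover, $V_2\le\Delta$ exactly when both bids are zero. Hence $F(v)=F(\Delta)=1/5$, and $F(v)$ is point identified. If $9/25$ is replaced by $\lambda$, the HT upper bound is $\sqrt\lambda$ and the sharp one is $1-\sqrt{1-\lambda}$. Their ratio diverges as $\lambda\to0$.

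The restriction used here is among those implied by Chesher and Rosen (2017a). For a general bid distribution, the task is to find the combined effect of all such restrictions.

## 3 Identification

This section uses the two highest bids. Fix $v\in[0,\bar v)$.

### 3.1 One Threshold at a Time

Let $\mathcal O$ be the set of $F$ such that, for every $z\in[0,\bar v)$, some coupling satisfies
$$
V_1\ge B_1,\qquad V_2\ge B_2,\qquad V_2>z\ \Rightarrow\ D>z\qquad\text{almost surely.}
$$
The coupling may depend on $z$, so $\mathcal I_2\subseteq\mathcal O$.

The advantage of $\mathcal O$ is that it is closed under pointwise minima. To see this, write values as quantiles of uniform ranks. At threshold $z$, use the coupling of whichever distribution is smaller at $z$. Passing to the minimum raises all values without changing the event $\{V_2>z\}$.

### 3.2 A Monotone Iteration

Fix an integer $L\ge2$. I first round the bids. Rank auctions by $B_1$ and divide them into $L$ strata of equal probability. Divide each stratum by $B_2$ into $L^{N-1}$ groups of equal probability, splitting atoms at random where needed. Let $s$ be the essential infimum of $B_2$ in an auction's group. Let $t$ be the essential infimum of $B_1$, and $d$ the essential supremum of $D$, in its stratum. Then $s\le B_2\le B_1\le D\le d$ and $t\le B_1$. Summing the ranges of consecutive strata or groups gives
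$$
\mathbb E[B_2-s],\quad \mathbb E[B_1-t],\quad \mathbb E[d-D]\ \le\ \bar v/L. \tag{1}
$$

Let $\kappa_1\ge\kappa_2$ be the two largest of $N$ independent uniform draws from $\{1,\dots,L\}$. A *schedule* is a vector $y$ with $0=y_0\le y_1\le\dots\le y_L=\bar v$. It represents the distribution $F^y$ that puts mass $1/L$ on each of $y_1,\dots,y_L$. A joint distribution of $(\kappa_1,\kappa_2)$ and $(s,t,d)$, with these marginals, is *admissible* for $y$ if $s\le y_{\kappa_2}$ and $t\le y_{\kappa_1}$ almost surely. For $1\le i<L$, define
$$
T_i(y):=\max\{z:\text{ some admissible distribution has } d\ge z \text{ whenever }\kappa_2>i\}.
$$
This is one of the finitely many values of $d$. It is nondecreasing in both $i$ and $y$.

For $\ell\in\{0,\dots,L\}$, *run $\ell$* proceeds as follows.

1. Set $y_i=v$ for $1\le i<\ell$, and $y_i=\bar v$ for all other $i\ge1$.
2. If no distribution is admissible for $y$, the run fails.
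3. Replace $y_i$ by $\min\{y_i,T_i(y)\}$ for all $1\le i<L$. If nothing changes, the run succeeds with output $y$. Otherwise return to step 2.

Each run ends after finitely many rounds. Let $p_L$ be the largest $\ell/L$ for which run $\ell$ succeeds.

### 3.3 Results

**Theorem 1.** *For every $N\ge2$, $\Delta\ge0$, and distribution of bids, the following hold.*

*(i) The maximum $\overline F(v):=\max_{F\in\mathcal O}F(v)$ exists. Moreover, $p_L\ge\overline F(v)$ for every $L$, and $p_L\to\overline F(v)$.*

*(ii) The identified set for $F(v)$ is*
$$
\{F(v):F\in\mathcal I_2\}=[\underline F(v),\overline F(v)].
$$

*(iii) For each $p$ in this interval there is an $F_{v,p}\in\mathcal I_2$ with $F_{v,p}(v)=p$ such that $F_{v,p}\le F$ everywhere, for every $F\in\mathcal O$ with $F(v)\ge p$. It is the weak limit of $F^y$ as $L\to\infty$, where $y$ is the output of run $\lceil pL\rceil$.*

The theorem does not assert that $\mathcal O=\mathcal I_2$. It says that the least element of $\mathcal O$ through any given point belongs to $\mathcal I_2$, which is enough for sharpness.

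The next result takes the bid distribution to be an empirical distribution, with all inputs rational.

**Theorem 2.** *Suppose the data consist of $n$ equally weighted auctions. Let $\eta\in(0,1)$, and let $L$ be the smallest multiple of $n$ that is at least $N(n+2)/\eta$. Then $p_L$ can be computed in time polynomial in $N$, $1/\eta$, and the length of the input, and*
$$
\max_{F\in\mathcal I_2}F(v)\ \le\ p_L\ \le\ \sup_{F\in\mathcal I_2^\eta}F(v)+\eta .
$$

Thus $p_L$ is always a valid bound. It is attained, up to $\eta$, by a distribution that explains all but a fraction $\eta$ of the auctions.

## 4 Extension to Three or More Bids

With two bids, setting $V_2=D$ explains an auction whatever the other values are. The proof of Theorem 1 relies on this. It fails once $V_3\ge B_3$ is also required, and the next result shows that no other method avoids the difficulty.

Write $u^\eta$ and $l^\eta$ for the supremum and infimum of $F(v)$ over $\mathcal I_N^\eta$. The sharp bounds are $u^0$ and $l^0$.

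**Theorem 3.** *Fix $N\ge3$ and a rational $\Delta>0$. Consider algorithms that receive a sample of auctions, $\bar v$, $v$, and $\eta$, and that run in time polynomial in $1/\eta$ and the length of the input. Unless $\mathrm P=\mathrm{NP}$, no such algorithm can do any of the following:*

*(i) return a number within $1/(40N)$ of the interval $[u^0,u^\eta]$ whenever $\mathcal I_N\ne\emptyset$;*

*(ii) return a number within $1/(40N)$ of the interval $[l^\eta,l^0]$ whenever $\mathcal I_N\ne\emptyset$;*

*(iii) distinguish samples with $\mathcal I_N\neq\emptyset$ from samples with $\mathcal I_N^\eta=\emptyset$.*

*This remains true if all bids below the third highest are zero.*

In particular, the exact bounds are NP-hard to approximate. Part (i) also rules out the weaker guarantee that Theorem 2 provides, so the two theorems locate the boundary of tractability between two and three bids.

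## 5 Practical Implications

A researcher who observes all bids can report $[\underline F(v),\min\{p_L,F^{\rm HT}(v)\}]$. This interval is valid and is contained in the HT interval. As $L$ grows, it uses all the information about $F(v)$ in the two highest bids.

Theorem 1 also gives sharp bounds on quantities that depend on $F$ at many points.

**Corollary 1.** *Suppose a functional $\theta$ satisfies $\theta(F')\le\theta(F)$ whenever $F'\le F$ and $F'(v)=F(v)$. Then*
$$
\inf_{F\in\mathcal I_2}\theta(F)=\inf_{p\in[\underline F(v),\overline F(v)]}\theta(F_{v,p}).
$$

For example, if $v<w<\bar v$, the sharp bounds on the share of values in $(v,w]$ are $\inf_p\{F_{v,p}(w)-p\}$ and $\sup_p\{p-F_{w,p}(v)\}$.

For a policy example, consider a second-price auction in which the object is sold when $V_1$ exceeds the reserve price $r$. A seller with value $v_0$ earns
$$
(r-v_0)\big(1-F(r)^N\big)+\int_r^{\bar v}\big(1-\phi(F(z))\big)\,dz .
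$$
Raising the reserve from $r_0\ge v_0$ to $r_1<\bar v$ changes her profit by
$$
(r_0-v_0)F(r_0)^N-(r_1-v_0)F(r_1)^N+\int_{r_0}^{r_1}\phi(F(z))\,dz .
$$
This expression satisfies the condition of Corollary 1 with $v=r_1$. The exact worst-case gain is therefore found by a search over the single number $p$.

## 6 Conclusion

This paper determines when sharp pointwise bounds can be computed in the HT model. With two bids, Assumption 2 can be imposed one threshold at a time without loss, and the bounds follow from a monotone iteration. With three bids the problem is NP-hard, even approximately and even under correct specification. The analysis fixes the number of bidders and takes the bid distribution as given. Sampling inference, sharp bounds that pool auctions of different sizes, the identified set for the optimal reserve price, and the complexity of the three-bid problem when $\Delta=0$ are left for future work.

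## Appendix A: Auxiliary Results

I use four facts about finite bipartite graphs.

- **(M1)** The vertex sets on one side that can be covered by a matching form a matroid (Edmonds and Fulkerson, 1965). Hence, for any ordering of that side, greedy selection gives a coverable set whose intersection with every initial segment is as large as possible.
- **(M2)** If a set on one side and a set on the other are each covered by some matching, then one matching covers both (Mendelsohn and Dulmage, 1958).
- **(M3)** A matching has maximum size if and only if it has no augmenting path (Berge, 1957).
- **(M4)** The support of a doubly stochastic matrix contains a perfect matching (Birkhoff, 1946).

The first lemma merges the matchings for different thresholds.

**Lemma A.1.** *Let $G$ be a bipartite graph between positions $1,\dots,R$ and $R$ items, where item $j$ carries a number $d_j\in[0,\bar v]$. Suppose that*

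*(E) if $j$ is adjacent to $\sigma$, $j'$ is adjacent to $\tau>\sigma$, and $d_j<d_{j'}$, then $j$ is adjacent to $\tau$.*

*Fix $k\in\{0,\dots,R\}$. Set $\bar x_\sigma=v$ for $\sigma\le k$ and $\bar x_\sigma=\bar v$ otherwise. Let $x_1\le\dots\le x_R$ satisfy $x\le\bar x$. Suppose that for each $\sigma$ some perfect matching of $G$ places every item with $d_j<x_\sigma$ before position $\sigma$.*

*Then there is a bijection $\pi$ from positions to items such that $x'_\sigma:=\min\{\bar x_\sigma,\min_{\tau\ge\sigma}d_{\pi(\tau)}\}$ satisfies:*

*(a) $x'\ge x$;*

*(b) for each $\sigma$, either $\pi(\sigma)$ is adjacent to $\sigma$ or $x'_\sigma=d_{\pi(\sigma)}$;*

*(c) if at most $k$ items have $d_j\le v$, then $x'_\sigma=d_{\pi(\sigma)}>v$ for all $\sigma>k$.*

**Lemma A.2.** *If run $\ell$ succeeds with output $y$, then some admissible distribution has $d\ge y_{\kappa_2-1}$ almost surely. If in addition $\mathbb P(d\le v)\le\phi(\ell/L)$, then for all $z\ge v$,*
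$$
\phi(F^y(z))\le\phi(\ell/L)+\mathbb P(v<d\le z).
$$

**Lemma A.3.** *If $F\in\mathcal O$ and $F(v)\ge p\geq 0$, then run $\lceil pL\rceil$ succeeds and its output satisfies $F^y\le F$.*

**Lemma A.4.** *The output $y$ of a successful run $\ell$ satisfies $F^y(v)\ge(\ell-1)/L$. Along any sequence of successful runs with $L\to\infty$, every weak limit point of $F^y$ belongs to $\mathcal I_2$.*

## Appendix B: Proofs

### B.1 Main Text

**Proof of Theorem 1.** Under $\underline F$, the variable $V_2$ has the same distribution as $D$. Coupling them so that $V_2=D$ gives $V_1\ge V_2\ge B_1\ge B_2$. Hence $\underline F\in\mathcal I_2\subseteq\mathcal O$, and run $0$ succeeds by Lemma A.3. Every $F\in\mathcal O$ has $\phi(F(z))=\mathbb P(V_2\le z)\ge\mathbb P(D\le z)$, so $F\ge\underline F$.

*Part (i).* Let $p^*=\sup_{F\in\mathcal O}F(v)$. Lemma A.3 gives $p_L\ge p^*$. Let $y$ be the output of run $Lp_L$. Choose a subsequence along which $p_L$ tends to its limit superior and $F^y$ converges weakly to some $F_\infty$. By Lemma A.4 and the portmanteau theorem, $F_\infty\in\mathcal I_2$ and $F_\infty(v)\ge\limsup p_L$. Therefore
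$$
p^*\ge F_\infty(v)\ge\limsup p_L\ge\liminf p_L\ge p^* .
$$

*Parts (ii) and (iii).* Fix $p\in[\underline F(v),\overline F(v)]$ and let $\ell=\lceil pL\rceil$. By part (i) and Lemma A.3, run $\ell$ succeeds for every $L$. Its output satisfies $F^y\le F$ for all $F\in\mathcal O$ with $F(v)\ge p$. Let $F'$ be a weak limit point of $F^y$. Lemma A.4 gives $F'\in\mathcal I_2$ and $F'(v)\ge p$. Also $F'\le F$ for all such $F$, first at continuity points of $F'$ and then everywhere by right-continuity.

It remains to show that $F'(v)\le p$. We have
$$
\mathbb P(d\le v)\le\mathbb P(D\le v)=\phi(\underline F(v))\le\phi(\ell/L).
$$
At most one stratum contains values of $D$ on both sides of $v$, so $\mathbb P(v<d\le z)\le\mathbb P(v<D\le z)+1/L$. By Lemma A.2, at every continuity point $z>v$,
$$
\phi(F'(z))\le\phi(p)+\mathbb P(v<D\le z).
$$
Letting $z\downarrow v$ gives $F'(v)\le p$. Finally, any two limit points lie below each other, so the limit is unique. ∎

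**Proof of Theorem 2.** Since $n$ divides $L$, each stratum can be taken to be a share of one auction. Then $(s,t,d)=(B_2,B_1,D)$.

Each of $y_1,\dots,y_L$ always equals $v$, $\bar v$, or one of the $n$ values of $D$. A run therefore has $O(Ln)$ rounds. Each $T_i(y)$ is found by solving at most $n$ maximum flow problems between the values of $(\kappa_1,\kappa_2)$, of which there are at most $L^2$, and the $n$ auctions. The capacities are multiples of $L^{-N}$, so they have $O(N\log L)$ bits. There are $L+1$ runs. This proves the time bound.

The first inequality follows from Theorem 1. For the second, let $y$ be the output of run $Lp_L$. The distribution in Lemma A.2 gives a coupling for $F^y$ with $V_1=y_{\kappa_1}\ge B_1$, $V_2=y_{\kappa_2}\ge B_2$, and $D\ge y_{\kappa_2-1}$. Assumption 2 can fail only if $y_{\kappa_2}>y_{\kappa_2-1}$. There are at most $n+2$ indices $i$ with $y_i>y_{i-1}$, and $\mathbb P(\kappa_2=i)\le N/L$. Hence $F^y\in\mathcal I_2^\eta$. Lemma A.4 gives $F^y(v)\ge p_L-\eta$. ∎

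**Proof of Theorem 3.** Rescale so that $\Delta=2$. I reduce from 3-SAT with three distinct variables per clause, which is NP-complete (Garey and Johnson, 1979).

Write a literal as $(i,\epsilon)$ with $\epsilon\in\{-1,+1\}$. It is true under an assignment $e$ if $e_i=\epsilon$. Introduce a new variable $0$. For parts (i) and (ii), add the same literal $(0,\epsilon_0)$ to every clause. For part (iii), leave the clauses unchanged. Each clause then has $r\in\{3,4\}$ literals.

**Part 1: The sample.** Place the following closed intervals, called *cells*, from left to right with gaps of length one:

- a bottom cell $K_0=[0,2]$;
- for each clause $h$, the cells $C_h=[c_h,c_h+2]$ and then $C_h'=[c_h',c_h'+2]$;
- for each variable $i$, the cells $P_{i,-1}=[a_i-5,a_i-3]$, $W_i=[a_i-2,a_i+2]$, and $P_{i,+1}=[a_i+3,a_i+5]$;
- a top cell $[\bar v-2,\bar v]$.

Give weight $1/4$ to each of $K_0$, $W_0$, and the top cell. Divide the remaining $1/4$ equally among the other cells, and call their common weight $\omega$. Set
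$$
\beta=\frac1{4N},\qquad \delta=\beta\omega^N,\qquad n=1/\delta .
$$

Let $\langle b;g\rangle$ denote the bid vector with $B_3=b$, $B_2=B_1=g$, and all lower bids zero. It is compatible with a value vector exactly when $V_3\ge b$ and $V_2\in[g,g+2]$. Let $\langle b;*\rangle$ be the vector with $B_3=b$, $B_2$ equal to the left endpoint of the first variable cell, $B_1=\bar v-2$, and all lower bids zero.

To define a *baseline* bid distribution, draw $N$ cells independently according to their weights. Let $K_2$ and $K_3$ be the second and third highest.

- If $K_2$ is not one of the $W_i$, the bids are $\langle\min K_3;\min K_2\rangle$.
- If $K_2=W_i$, the bids are $\langle\min K_3;a_i-2\rangle$ or $\langle b;a_i\rangle$ with equal probability. Here $b=a_i$ if $K_3=W_i$, and $b=\min K_3$ otherwise.

Let $\Lambda_{i,\epsilon}$ be the closed interval with endpoints $a_i+\epsilon$ and $a_i+3\epsilon$. Modify the baseline as follows for each clause $h$.

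- For each literal $(i,\epsilon)$ of $h$, remove mass $\delta$ from $\langle c_h;a_i\rangle$ and mass $\delta$ from $\langle c_h';\min P_{i,\epsilon}\rangle$. Add mass $\delta$ at $\langle c_h;\min\Lambda_{i,\epsilon}\rangle$.
- Add mass $(r-1)\delta$ at $\langle c_h;*\rangle$ and mass $\delta$ at $\langle c_h';*\rangle$.

Total mass is unchanged. All positive baseline probabilities are multiples of $\omega^N/2=2N\delta$. The result is therefore the empirical distribution of $n$ auctions, and $n$ is polynomial in the size of the formula.

**Part 2: Satisfying assignments give elements of $\mathcal I_N$.** For an assignment $e$, let $F_e$ give each cell its weight. Within $W_i$, put a fraction $\beta$ of the weight at $a_i+2e_i$ and the rest at $a_i$. Within $P_{i,\epsilon}$, put it all at $a_i+3\epsilon$. Within every other cell, put it all at the left endpoint.

Suppose $e$ satisfies every clause. In clause $h$, choose one true literal $(i,\epsilon)$. Match the added bids with value vectors as in the table, using mass $\delta$ for each row. The last two rows are repeated for each of the other $r-1$ literals $(i',\epsilon')$.

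| Bids | $V_3$ | $V_2$ | $V_1$ |
|---|---|---|---|
| $\langle c_h;\min\Lambda_{i,\epsilon}\rangle$ | $c_h$ | $a_i+2\epsilon$ | $\bar v-2$ |
| $\langle c_h';*\rangle$ | $c_h'$ | $a_i+3\epsilon$ | $\bar v-2$ |
| $\langle c_h;*\rangle$ | $c_h$ | $a_{i'}$ | $\bar v-2$ |
| $\langle c_h;\min\Lambda_{i',\epsilon'}\rangle$ | $c_h'$ | $a_{i'}+3\epsilon'$ | $\bar v-2$ |

Every row is compatible. Each value configuration has probability at least $\beta\omega^N=\delta$ under $F_e$.

Classify value vectors by the cells $(K_3,K_2)$ that contain $V_3$ and $V_2$. The table removes from each class exactly the mass that the modification removed from its baseline bids. It remains to match within classes. This is immediate unless $K_2=W_i$.

Consider a class with $K_2=W_i$ and original mass $A\ge\omega^N$. Conditional on the cells of all $N$ values, some value equals $a_i+2e_i$ with probability at most $N\beta=1/4$. Such vectors are compatible with the baseline bid vector on side $e_i$ of $a_i$, whose remaining mass is at least $A/2-\delta\ge A/4$. All other vectors in the class are compatible with both baseline bid vectors. The match can therefore be completed, and $F_e\in\mathcal I_N$.

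**Part 3: Elements of $\mathcal I_N^\eta$ give satisfying assignments.** Let $F\in\mathcal I_N^\eta$, fix its coupling, and write $F\{E\}$ for the mass of a set $E$. Write $X\approx Y$ if $|X-Y|\le n^C\eta^{1/C}$ for a constant $C$ that depends only on $N$. There are fewer than $n$ cells, so this relation is preserved under sums over cells.

*Step 1: Cells have their intended weights.* When the assumptions hold, $V_2\le2$ exactly when the bids are $\langle0;0\rangle$. Thus $\phi(F(2))\approx\phi(1/4)$, and so $F(2)\approx1/4$. It follows that $\mathbb P(V_3\le2)\approx\mathbb P(B_3=0)$. Since $V_3\le2$ implies $B_3=0$, these two events differ on a set of probability $\approx0$.

Bid vectors with $B_3=0$ were not modified, and each confines $V_2$ to one cell. For $z>2$,
$$
\mathbb P(V_3\le2,\ V_2\ge z)=\tbinom N2F(2)^{N-2}F\{[z,\bar v]\}^2 .
$$
The same formula holds with $V_2>z$ and $(z,\bar v]$ for $z\ge2$. Apply these formulas at the left and right endpoints of the cells, respectively, and compare with the baseline. The $F$-mass of each cell is then $\approx$ its weight, and the gaps have mass $\approx0$.

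*Step 2: The third bid reveals the cell of $V_3$.* Let $K$ be one of the cells $C_h$ or $W_i$. The modification moves mass in the distribution of $B_3$ only from $c_h'$ to $c_h$. Hence Step 1 gives $\mathbb P(B_3\ge\min K)\approx\mathbb P(V_3\ge\min K)$. Together with $V_3\ge B_3$, this yields
$$
\mathbb P(V_3\in K,\ B_3\notin K)\approx0. \tag{2}
$$

*Step 3: Opposite literals exclude each other.* Let $E_{i,-1}=[a_i-2,a_i)$ and $E_{i,+1}=(a_i,a_i+2]$. Consider the event that $V_3\in E_{i,-1}$ and $V_2\in E_{i,+1}$. By (2), up to probability $\approx0$, this event forces $B_3=a_i-2$. No bid vector with this third bid allows $V_2\in E_{i,+1}$. So the event has probability $\approx0$.

The event occurs whenever one value lies in each $E_{i,\pm1}$, one lies in the top cell, and the rest lie in $K_0$. By Step 1,
$$
F\{E_{i,-1}\}\,F\{E_{i,+1}\}\approx0. \tag{3}
$$

*Step 4: Every clause has a literal with positive mass.* Consider the event that $V_3\in C_h$ and $V_2\in W_i$ for some variable $i$ of clause $h$. By Step 1, its probability is $\approx A_h$, the corresponding baseline probability. By (2), on this event $B_3=c_h$ up to probability $\approx0$.

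The bid vectors with $B_3=c_h$ that are compatible with the event are of three kinds:

- the baseline vectors of these $W_i$, with remaining mass $A_h-r\delta$;
- the vector $\langle c_h;*\rangle$, with mass $(r-1)\delta$;
- the vectors $\langle c_h;\min\Lambda_{i,\epsilon}\rangle$ for the literals of $h$.

The third kind must therefore cover probability at least $\delta$, up to an error $\approx0$. When it does, $V_2\in\Lambda_{i,\epsilon}\cap W_i\subseteq E_{i,\epsilon}$. Also $\mathbb P(V_2\in E)\le N\,F\{E\}$ for every $E$.

Take $\eta=n^{-C'}$, with $C'$ large and depending only on $N$. Since $r\le4$, every clause then contains a *heavy* literal, meaning one with $F\{E_{i,\epsilon}\}\ge\delta/(5N)$. By (3), a literal opposite to a heavy one has mass $\approx0$ and is not heavy. Making all heavy literals true thus satisfies every clause.

**Part 4: Conclusion.** Without the added literal, Part 2 shows that $\mathcal I_N\ne\emptyset$ if the formula is satisfiable. Part 3 shows that $\mathcal I_N^\eta=\emptyset$ if it is not. This proves (iii).

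With the added literal, setting $e_0=\epsilon_0$ satisfies every clause, so $\mathcal I_N\ne\emptyset$. If the original formula is satisfiable, $\mathcal I_N$ also contains an $F_e$ with $e_0=-\epsilon_0$, and then $F_e\{E_{0,-\epsilon_0}\}=1/(16N)$. If it is unsatisfiable, $(0,\epsilon_0)$ is heavy for every $F\in\mathcal I_N^\eta$, so $F\{E_{0,-\epsilon_0}\}\approx0$.

Let $q$ be the total weight of the cells below $W_0$, and take $C'$ large enough.

- Choose $\epsilon_0=+1$ and $v=a_0-1$. Then $u^0\ge q+1/(16N)$ in the satisfiable case, and $u^\eta\le q+1/(100N)$ otherwise.
- Choose $\epsilon_0=-1$ and $v=a_0$. Then $l^0\le q+1/4-1/(16N)$ in the satisfiable case, and $l^\eta\ge q+1/4-1/(100N)$ otherwise.

Both gaps exceed $2/(40N)$, and $1/\eta$ is polynomial in the size of the formula. An algorithm as in (i) or (ii) would therefore decide 3-SAT in polynomial time. ∎

**Proof of Corollary 1.** For $F\in\mathcal I_2$, let $p=F(v)$. Theorem 1(iii) gives $\theta(F_{v,p})\le\theta(F)$. The reverse inequality between the infima holds because each $F_{v,p}$ belongs to $\mathcal I_2$. ∎

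### B.2 Appendix A

**Proof of Lemma A.1.** Call an item *short* if $d_j\le v$ and *long* otherwise. Let $h$ be the number of short items. The hypothesis implies that at most $\sigma-1$ items have $d_j<x_\sigma$.

If $h\ge k$, let $\pi$ list the items in increasing order of $d_j$. Then $x'_\sigma=d_{\pi(\sigma)}$ for all $\sigma$, and (a)–(c) follow.

Suppose now that $r:=k-h\ge1$. Let $\mathcal L$ be the set of long items, and let $\mathcal L_z=\{j\in\mathcal L:d_j<z\}$. For $S\subseteq\mathcal L$, let $\rho(\sigma,S)$ be the maximum size of a matching between the positions $[\sigma,k]$ and $S$.

*Step 1: Place $r$ long items.* Any perfect matching shows that $\rho(1,\mathcal L)\ge r$. Let $a$ be the largest index with $\rho(a,\mathcal L)\ge r$. Removing a position lowers $\rho$ by at most one, so $\rho(a,\mathcal L)=r$.

Work in the subgraph between $[a,k]$ and $\mathcal L$. Apply (M1) to the positions in decreasing order and to the items in increasing order of $d_j$. This gives coverable sets $I\subseteq[a,k]$ and $J\subseteq\mathcal L$, each of size $r$, with
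$$
|I\cap[\sigma,k]|=\rho(\sigma,\mathcal L)\ \text{ for }a\le\sigma\le k,\qquad |J\cap\mathcal L_z|=\rho(a,\mathcal L_z)\ \text{ for all }z. \tag{4}
$$
By (M2), one matching $M$ covers both. Since no matching in this subgraph has more than $r$ edges, $M$ matches $I$ onto $J$.

*Step 2: Positions below $a$ do not help.* I claim that
$$
\rho(a,\mathcal L_z)\ge\min\{r,\rho(1,\mathcal L_z)\}. \tag{5}
$$
Suppose not, and let $M_z$ be the part of $M$ incident to $\mathcal L_z$. By (4), $M_z$ is a maximum matching between $[a,k]$ and $\mathcal L_z$. It is not maximum between $[1,k]$ and $\mathcal L_z$. By (M3), it has an augmenting path there. The path must end with an edge from an item $j\in\mathcal L_z$ to a position $\sigma<a$, and its other positions lie in $[a,k]$.

Since $|M_z|<r$, the matching $M$ pairs some position $\tau\ge a$ with an item $j'$ satisfying $d_{j'}\ge z>d_j$. This position is not covered by $M_z$. By (E), $j$ is adjacent to $\tau$. Ending the path at $\tau$ instead of $\sigma$ augments $M_z$ within $[a,k]$, a contradiction.

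*Step 3: Define $\pi$.* Use $M$ on $I$. Place the $h$ short items on $[1,k]\setminus I$ in increasing order of $d_j$. Place the remaining $R-k$ long items on $k+1,\dots,R$, also in increasing order of $d_j$. Then $x'_\sigma=d_{\pi(\sigma)}$ for every $\sigma\notin I$. This gives (b) and (c).

*Step 4: Verify (a).* Fix $\sigma$ and put $z=x_\sigma$. Let $\pi_\sigma$ be the perfect matching in the hypothesis. Because $z\le\bar x_\sigma$, it suffices to show that $\pi$ also places every item with $d_j<z$ before $\sigma$.

First let $\sigma\le k$. Then $z\le v$, so the items with $d_j<z$ are short. Call their number $h_z$. They occupy the first $h_z$ positions of $[1,k]\setminus I$. If $\sigma<a$, these precede $\sigma$ because $h_z\le\sigma-1$. If $\sigma\ge a$, note that $\pi_\sigma$ puts at most $h-h_z$ short items on $[\sigma,k]$. Hence
$$
\rho(\sigma,\mathcal L)\ge(k-\sigma+1)-(h-h_z).
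$$
By (4), at most $h-h_z$ positions of $[\sigma,k]$ lie outside $I$. So at least $h_z$ positions outside $I$ precede $\sigma$, as required.

Now let $\sigma>k$. All short items precede $\sigma$, so only the case $z>v$ needs an argument. Put $g=\sigma-1-k$. The matching $\pi_\sigma$ places all of $\mathcal L_z$ before $\sigma$, and at most $g$ of these items after $k$. Thus $\rho(1,\mathcal L_z)\ge|\mathcal L_z|-g$. Also $h+|\mathcal L_z|\le\sigma-1$, which gives $r\ge|\mathcal L_z|-g$. By (4) and (5), at most $g$ items of $\mathcal L_z$ lie outside $J$. The bijection $\pi$ places them within $k+1,\dots,k+g$, and hence before $\sigma$. ∎

For the remaining proofs, call a schedule a *subsolution* for run $\ell$ if it has an admissible distribution, $y_i\le T_i(y)$ for $1\le i<L$, and $y_i\le v$ for $1\le i<\ell$. Because $T$ is monotone, induction shows that every subsolution lies below every iterate of the run. The run therefore succeeds exactly when a subsolution exists, and its output is the greatest subsolution.

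**Proof of Lemma A.2.** Let $R=L^N$. Take as positions the $R$ tuples in $\{1,\dots,L\}^N$, listed so that $\kappa_2(\sigma)$ is nondecreasing. Let $f(i)$ be the first position with $\kappa_2=i$. Take as items the $R$ groups of auctions, with rounded bids $(s_j,t_j,d_j)$. Join $j$ to $\sigma$ if
$$
s_j\le y_{\kappa_2(\sigma)}\qquad\text{and}\qquad t_j\le y_{\kappa_1(\sigma)} .
$$
If $d_j<d_{j'}$, then $j$ belongs to an earlier stratum than $j'$, so $t_j\le t_{j'}$. Together with the ordering of positions, this gives (E).

Set $k=R\,\phi(\ell/L)$, the number of positions with $\kappa_2\le\ell$, and set $x_\sigma=y_{\kappa_2(\sigma)-1}$. Then $x\le\bar x$.

Suppose $\kappa_2(\sigma)=i+1$. Some admissible distribution has $d\ge y_i$ whenever $\kappa_2>i$. This follows from $y_i\le T_i(y)$ if $i\ge1$ and is trivial if $i=0$. Spread that distribution uniformly over positions with the same $(\kappa_1,\kappa_2)$ and over items with the same $(s,t,d)$. The result is $1/R$ times a doubly stochastic matrix. By (M4), its support contains the perfect matching required in Lemma A.1.

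Take $\pi$ and $x'$ from that lemma. Define $y'_0=0$, $y'_L=\bar v$, and $y'_i=x'_{f(i+1)}$ for $1\le i<L$. Then $y'\ge y$ by (a), and $y'_i\le v$ for $1\le i<\ell$. Moreover,
$$
y'_{\kappa_2(\sigma)-1}\le x'_\sigma\le y'_{\kappa_2(\sigma)}. \tag{6}
$$

The joint distribution defined by $\pi$ is admissible for $y'$. For edges of $G$, this follows from $y'\ge y$. For any other pair $j=\pi(\sigma)$, part (b) and (6) give
$$
\max\{s_j,t_j\}\le d_j=x'_\sigma\le y'_{\kappa_2(\sigma)}\le y'_{\kappa_1(\sigma)} .
$$
Also $d_{\pi(\sigma)}\ge x'_\sigma\ge y'_{\kappa_2(\sigma)-1}$. Hence $y'$ is a subsolution. Since $y$ is the greatest one, $y'=y$. This proves the first claim.

For the second, write $F^y(z)=i/L$, so that $y_i\le z$. By (6), all $R\,\phi(i/L)$ positions with $\kappa_2\le i$ have $x'_\sigma\le z$. By (c), at most $k+\#\{j:v<d_j\le z\}$ positions have this property. Dividing by $R$ gives the claim. ∎

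**Proof of Lemma A.3.** Let $Q(q)=\inf\{z:F(z)\ge q\}$. Define a schedule $\tilde y$ by $\tilde y_i=Q(i/L)$ for $1\le i<L$. If $1\le i<\lceil pL\rceil$, then $i/L<p\le F(v)$, so $\tilde y_i\le v$.

In any coupling for $F$, the values can be written on an enlarged probability space as $Q(U_1),\dots,Q(U_N)$, with the $U$'s independent and uniform. Let $\kappa_1,\kappa_2$ be the two largest of $\lceil LU_1\rceil,\dots,\lceil LU_N\rceil$. For any coupling in the definition of $\mathcal O$,
$$
s\le B_2\le V_2\le\tilde y_{\kappa_2},\qquad t\le B_1\le V_1\le\tilde y_{\kappa_1}.
$$
Each such coupling thus induces an admissible distribution.

Fix $i<L$ with $\tilde y_i>0$. Choose $z\in[0,\tilde y_i)$ such that $d$ takes no value in $(z,\tilde y_i)$, and use the coupling for threshold $z$. If $\kappa_2>i$, then $V_2\ge\tilde y_i>z$. Hence $d\ge D>z$, and so $d\ge\tilde y_i$. This shows $\tilde y_i\le T_i(\tilde y)$, which is trivial if $\tilde y_i=0$.

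Therefore $\tilde y$ is a subsolution and the run succeeds. Its output has $y_i\ge Q(i/L)$ for all $1\le i\le L$, which means $F^y\le F$. ∎

**Proof of Lemma A.4.** The first claim holds because $y_i\le v$ for $1\le i<\ell$.

For the second, draw a uniform tuple in $\{1,\dots,L\}^N$ and assign the value $y_i$ to each coordinate equal to $i$. Draw $(s,t,d)$ given $(\kappa_1,\kappa_2)$ from the distribution in Lemma A.2. Then draw the bids given $(s,t,d)$. This is a coupling for $F^y$ with $V_1=y_{\kappa_1}$ and $V_2=y_{\kappa_2}$. By (1) and $\mathbb P(\kappa_2=i)\le N/L$,
$$
\mathbb E(B_1-V_1)_+\le\frac{\bar v}{L},\qquad \mathbb E(B_2-V_2)_+\le\frac{\bar v}{L},
$$
$$
\mathbb E(V_2-D)_+\le\mathbb E[y_{\kappa_2}-y_{\kappa_2-1}]+\mathbb E[d-D]\le\frac{(N+1)\bar v}{L}.
$$

Suppose $F^y$ converges weakly to $F'$ along a subsequence. The couplings are supported on a common compact set, so they converge along a further subsequence. The limit has the observed bid distribution, and its values are independent draws from $F'$. The three functions inside the left-hand expectations are bounded and continuous, so their expectations vanish in the limit. Hence $F'\in\mathcal I_2$. ∎
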